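# DISTRIBUTION-FREE ESTIMATION OF DYNAMIC NETWORK MODELS WITH FIXED EFFECTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single network in which a link depends on its own past, on lagged network statistics such as the number of common friends, and on an unrestricted dyad fixed effect. The available point identification results for this model use logistic shocks, and the distribution-free results are bounds. We prove distribution-free point identification from three waves of the network, the smallest possible number. The condition we add is that one covariate, which may be arbitrarily correlated with the fixed effects, is exchangeable or Markov over time. A later draw of that covariate then cancels the lagged outcome, so no restriction on a dyad's neighborhood is needed. We construct an estimator that is consistent in sparse and dense networks and for global network statistics. With an exchangeable covariate and subgraph counts of bounded variance, it converges at the fourth root of the effective sample size, which we show is minimax optimal. Without the later draw, identification fails. The results also cover lagged peer effects under latent homophily.

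*JEL classification:* C14, C23, C25, D85.

*Keywords:* Network formation; Transitivity; Peer effects; Fixed effects; Semiparametric estimation; Minimax rate.

## 1 Introduction

This paper identifies and estimates systems of interacting binary choices,

$$y_{it}=1\big[v_{it}+z_{it}(Y_{t-1})'\theta+\alpha_i-\epsilon_{it}>0\big],\qquad i=1,\dots,n,\quad t=1,2. \tag{1.1}$$

Here $Y_t=(y_{1t},\dots,y_{nt})$, and $v_{it}$ is a scalar covariate whose coefficient has known sign and is normalized to one. The observed map $z_{it}:\{0,1\}^n\to\mathbb R^k$ turns last period's outcomes into regressors. It may also involve other covariates and a time dummy. The fixed effects $\alpha_i$ and the distributions of the shocks $\epsilon_{it}$ are unknown. We observe one realization of the system, including $Y_0$.

The leading case is *link formation*. The units are the $n=N(N-1)/2$ pairs of $N$ agents, and $y_{it}$ indicates a link. The vector $z_{it}$ contains the lagged link and the lagged number of common friends. The question is whether clustering reflects a taste for transitivity or persistent similarity, $\alpha_i$. A second case is *peer effects*. There the units are the nodes of a fixed network, which may have been formed on the basis of the $\alpha_i$, and $z_{it}$ contains own and peers' lagged outcomes.

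Graham (2016) identifies the link formation model from four waves, with i.i.d. logistic shocks and no time-varying covariates. He uses dyads whose neighborhoods remain stable. Dano, Graham and Sbai Sassi (2026) develop conditional likelihood inference for this model from a single network sequence. Dano (2023) and Dano, Honoré and Weidner (2025) give further logit restrictions.

Gao and Niu (2026) introduce time-varying covariates and drop the logistic assumption. Building on Gao and Wang (2026), they obtain bounds on $\theta$. Their point identification result requires both logistic shocks and dyad effects that are sums of agent effects. For peer effects, Shalizi and Thomas (2011) show that contagion and latent homophily are confounded in general, and Ver Steeg and Galstyan (2013) and Clark (2026) derive tests and bounds. To our knowledge it has remained open whether (1.1) can be point identified, and estimated from one network, with neither a parametric shock distribution nor a restriction on the fixed effects.

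The obstacle is the lagged outcome. Manski's (1987) comparison of two dates fails because the date-2 index depends on the date-1 shock. Honoré and Kyriazidou (2000) solve this problem for independent units by adding a period and matching the regressors across dates. In a network, however, the regressors in the added period have already responded to the date-1 shock through the unit's neighbors. Removing that response by conditioning takes a number of restrictions that grows with the size of the neighborhood.

We start from an idea of Ouyang and Yang (2022), developed for independent units: *symmetry over time of the covariates, given the fixed effect, can take the place of matching them*. They use it to rank two dates flanked by equal outcomes. We use it to cancel the lagged outcome. Suppose $v_{i2}$ and $v_{i3}$ are exchangeable. Attach $v_{i2}$ to the realized value of $y_{i1}$, and attach $v_{i3}$ to the value that was not realized. The resulting pair of date-2 indices is observable and independent of the unit's own shocks. If both indices exceed the date-1 index, an upward switch is at least as likely as a downward one. The comparison ends at date 2, before any response of the neighbors can reach the unit.

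This yields four results.

1. The parameter $\theta$ is point identified from $Y_0,Y_1,Y_2$ (Theorem 2.1). Exchangeability can be replaced by a Markov law with an unknown, unit-specific kernel.
2. The parameter can be estimated from one network, with no sparsity or weak-interaction condition (Theorem 4.1).
3. In the leading case the rate is $m^{-1/4}$, where $m$ is the effective number of units, and no estimator does better (Theorem 4.2(i)).
4. If the covariate is not observed after date 2, identification fails (Theorem 4.2(ii)).

Three waves of outcomes are necessary, since with two the term $z_{i1}(Y_0)'\theta$ is absorbed by $\alpha_i$.

Our covariate differs from the special regressor of Honoré and Lewbel (2002). It may depend on the fixed effect in any way, and its support may be bounded. Exchangeability of covariates as an identifying condition goes back to Altonji and Matzkin (2005). Our relabeling can also be read as emulating a dynamic treatment rule in the sense of Robins (1986).

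Section 2 treats identification and Section 3 defines the estimator. Section 4 gives upper and lower bounds on its rate, and Section 5 gives finite-sample confidence sets. Section 6 concludes. The longer proofs are in the Appendices.

**Notation.** We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $Y_{-i,1}$ for $Y_1$ without its $i$th entry. The constants $c\in(0,1]$ and $C\ge1$ in the assumptions do not depend on $i$ or $n$. The symbols $\lesssim$ and $O(\cdot)$ hide factors that depend only on the constants in the assumptions.

## 2 Identification

Let $\mathcal F$ be a $\sigma$-field containing $Y_0$ and all the $\alpha_i$, $v_{i1}$, $z_{i1}(\cdot)$ and $z_{i2}(\cdot)$. It may contain any other latent characteristics. *Assumptions and probabilities are conditional on $\mathcal F$ unless stated otherwise.* The joint distribution of the elements of $\mathcal F$ is unrestricted. Let $W_i$ collect the observations on $v_{it}$ dated 2 or later.

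**Assumption A.**

(a) The pairs $(\epsilon_{i1},\epsilon_{i2})$ are independent across $i$, and jointly independent of $(W_1,\dots,W_n)$.

(b) $\epsilon_{i1}$ and $\epsilon_{i2}$ have the same distribution, which may vary with $i$ and has a density bounded by $C$.

(c) $\theta\in\Theta=[-\bar\theta,\bar\theta]^k$ for a known positive integer $\bar\theta$.

Graham's i.i.d. logistic shocks satisfy (a) and (b). So do shocks with arbitrary heteroskedasticity across units, subject to the density bound. Serial dependence is allowed, but (b) must hold given $Y_0$, a requirement that Gao and Niu (2026) do not impose.

**Assumption SE.** There is an observed *spare draw* $v_i^*$, a known function of $(v_{i1},W_i)$, such that $(v_{i2},v_i^*)$ is exchangeable and has a density bounded by $C$.

If the covariate is i.i.d. or exchangeable given the fixed effects, take $v_i^*=v_{i3}$. If instead the innovations $v_{it}-\varrho v_{i,t-1}$ are exchangeable for a known $\varrho$, take $v_i^*=\varrho v_{i1}+v_{i3}-\varrho v_{i2}$. This covers random walks with unit-specific drift. The assumption is conditional on any other covariates in $z_{it}$, whose own dynamics are unrestricted.

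For $d\in\{0,1\}$ define

$$r_i^d=z_{i2}(d,Y_{-i,1})-z_{i1}(Y_0),\qquad V_i^d=\begin{cases}v_{i2}&\text{if }y_{i1}=d,\\ v_i^*&\text{if }y_{i1}\ne d,\end{cases}$$

where $(d,Y_{-i,1})$ is $Y_1$ with its $i$th entry set to $d$. Put $R_i=(r_i^0,r_i^1)\in\mathbb R^{2k}$ and, for a candidate $b\in\Theta$,

$$\Delta_i^d(b)=V_i^d-v_{i1}+b'r_i^d .$$

All of these are observed. With $e_{it}=\epsilon_{it}-\alpha_i-v_{i1}-z_{i1}(Y_0)'\theta$, the model reads

$$y_{i1}=1[e_{i1}<0],\qquad y_{i2}=1[e_{i2}<\Delta_i^{y_{i1}}(\theta)]. \tag{2.1}$$

Let $p_i=P(y_{i1}=1)$ and $G_{id}(s)=P(y_{i1}=d,\ e_{i2}<s)$, and let $f_{id}$ be the density of $G_{id}$. Assumption A(b) gives $p_i=G_{i0}(0)+G_{i1}(0)$. Hence

$$D_i(s_0,s_1):=G_{i0}(s_0)+G_{i1}(s_1)-p_i=\int_0^{s_0}f_{i0}+\int_0^{s_1}f_{i1}. \tag{2.2}$$

**Proposition 2.1 (Identifying inequality).** *Under Assumptions A and SE,*

$$E[y_{i2}-y_{i1}\mid V_i^0,V_i^1,Y_{-i,1}]=D_i\big(\Delta_i^0(\theta),\Delta_i^1(\theta)\big).$$

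*This is nonnegative when both $\Delta_i^d(\theta)\ge0$, and nonpositive when both $\Delta_i^d(\theta)\le0$.*

*Proof.* Given all the shocks, $(V_i^0,V_i^1)$ equals either $(v_{i2},v_i^*)$ or its transposition. These have the same law, so $(V_i^0,V_i^1)$ is independent of the shocks. The vector $Y_{-i,1}$ is a function of the other units' shocks. The conditioning variables are therefore independent of $(e_{i1},e_{i2})$, and the claim follows from (2.1) and (2.2). ∎

### 2.1 Alternative Sufficient Conditions

Exchangeability need only hold approximately, and only on a subsample.

**Assumption SA.** There are a spare draw $v_i^*$, a number $\ell\ge0$ and, for each $h\in(0,1]$, weights $w_i(h)\in[0,h^{-\ell}]$ that are known functions of $(v_{i1},W_i)$. The measure $E[w_i(h)1\{(v_{i2},v_i^*)\in\cdot\}]$ has a density $q_{ih}\le C$ satisfying

$$|q_{ih}(a,a')-q_{ih}(a',a)|\le Ch\qquad\text{for all }a,a'.$$

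Assumption SE is the case $w_i=1$, $\ell=0$.

**Proposition 2.2 (Markov covariates).** *Let $v_{i1},v_{i2},\dots$ be a time-homogeneous Markov chain. Let its transition density $\pi_i$ be unknown and unit-specific, and be bounded and Lipschitz uniformly in $i$. Then Assumption SA holds with $\ell=2$ and*

$$v_i^*=v_{i4},\qquad w_i(h)=(2h)^{-2}\,1\big[|v_{i3}-v_{i1}|\le h,\ |v_{i5}-v_{i1}|\le h\big].$$

*If the chain is reversible with respect to a positive density, it also holds with $\ell=1$, $v_i^*=v_{i3}$ and $w_i(h)=(2h)^{-1}1[|v_{i4}-v_{i1}|\le h]$.*

*Proof.* Write $v=v_{i1}$. In the first case $q_{ih}(a,a')$ is the average of $\pi_i(v,a)\pi_i(a,x)\pi_i(x,a')\pi_i(a',x')$ over $x,x'\in[v-h,v+h]$. It is within $O(h)$ of the value at $x=x'=v$, which is symmetric in $(a,a')$. In the second case $q_{ih}(a,a')$ is within $O(h)$ of $\pi_i(v,a)\pi_i(a,a')\pi_i(a',v)$, which is symmetric by detailed balance. ∎

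The first construction is the pattern $y_0=y_2=y_4$ of Ouyang and Yang (2022), applied to the covariate. It rests on the block-switching symmetry of Diaconis and Freedman (1980). Outcomes are still needed only at dates 0, 1 and 2.

### 2.2 Point Identification

Fix a trimming level $B\ge1$ and set $\bar B=1+2k\bar\theta(B+1)$. Call unit $i$ *regular* if

- $f_{i0}\ge c$ and $f_{i1}\ge c$ on $[-\bar B,\bar B]$, and
- $q_{ih}\ge c$ on $[v_{i1}-\bar B,v_{i1}+\bar B]^2$ for all $h$.

For a unit vector $u\in\mathbb R^k$, let $I(u)$ be the number of regular units with

$$|R_i|_\infty\le B,\qquad (u'r_i^0)(u'r_i^1)\ge0,\qquad |u'r_i^0|+|u'r_i^1|\ge c. \tag{2.3}$$

For these units, moving the parameter in direction $u$ shifts the two indices the same way, and shifts at least one of them appreciably.

We turn Proposition 2.1 into an estimating equation by localizing at the point where both index changes vanish:

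$$\psi_i(b,h)=\frac{w_i(h)}{4h^2}\,1\big[|\Delta_i^0(b)|\le h,\ |\Delta_i^1(b)|\le h\big]\,(y_{i2}-y_{i1}).$$

For instruments we use the feature map $\varphi$ of the Gaussian kernel. It takes values in a Hilbert space $\mathcal H$ and satisfies $\langle\varphi(R),\varphi(\tilde R)\rangle=e^{-|R-\tilde R|^2/2}$. With the cutoff $\tau(R)=\min\{1,(B+1-|R|_\infty)_+\}$, define

$$M(b,h)=\sum_{i=1}^n\psi_i(b,h)\,\tau(R_i)\,\varphi(R_i).$$

**Theorem 2.1 (Identification of $\theta$).** *Fix $n$ and let Assumptions A and SA hold almost surely. Suppose that, for every unit vector $u$, $I(u)\ge1$ with positive unconditional probability. Then $\theta$ is the only $b\in\Theta$ at which the unconditional mean of $M(b,h)$ tends to zero as $h\to0$. No other parameter value can generate the distribution of the data under Assumptions A and SA.*

The rank condition has a simple sufficient form in the usual specification.

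**Proposition 2.3.** *Let $z_{it}=(y_{i,t-1},s_{it}')'$, where $s_{it}$ does not depend on $y_{i,t-1}$, and put $s_{i21}=s_{i2}-s_{i1}$. Suppose that for every unit vector $a\in\mathbb R^{k-1}$ the following holds for $a$ or for $-a$: for each $d\in\{0,1\}$, at least $n_0$ regular units have $y_{i0}=d$, $|s_{i21}|_\infty\le B$ and $a's_{i21}\ge c$. Then $I(u)\ge n_0$ for all $u$.*

**Remark 2.1.** Let $s_{it}$ be the lagged number of common friends. It then suffices that this number rises, by at most $B$, for some regular dyads that were initially linked and for some that were not. Nothing has to remain stable around those dyads.

## 3 Estimation

The norm of $M$ is a double sum over the units that switch between dates 1 and 2:

$$\|M(b,h)\|^2=\sum_{i,j}\psi_i(b,h)\psi_j(b,h)\,\tau(R_i)\tau(R_j)\,e^{-|R_i-R_j|^2/2}.$$

Let $h_l=2^{-l}$, and let $b^{(l)}=h_l\lfloor b/h_l\rfloor\in\Theta$ round $b$ down, coordinate by coordinate, to a grid of mesh $h_l$. Given an integer $L\ge0$, the estimator is

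$$\hat\theta\in\arg\min_{b\in\Theta}Q(b),\qquad Q(b)=\max_{0\le l\le L}\frac{\|M(b^{(l)},h_l)\|}{h_l}.$$

The criterion depends on $b$ only through $b^{(L)}$, so the minimization is over a finite grid.

**Remark 3.1.** Tying the grid to the bandwidth follows the use of nets by Le Cam (1973) and Birgé (1983). At each scale only a bounded number of grid points has to be controlled. Second moments are then enough, and we need no empirical process theory for dependent dyads.

## 4 Asymptotic Properties

We take limits along a sequence of systems, with the elements of $\mathcal F$ held fixed. In a sparse network most dyads almost never link, so $n$ overstates the sample size. Define the *activity* of a unit and the *effective sample size* by

$$\nu_i=\min(p_i,1-p_i)+\operatorname*{ess\,sup}_{|s|\le\bar B}\{f_{i0}(s)+f_{i1}(s)\},\qquad m=\sum_i\nu_i .$$

Typically $m$ is of order $N$ in a sparse network and of order $N^2$ in a dense one.

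**Assumption 1.** There is a graph on the units, with adjacency written $i\sim j$, such that $W_i$ and $W_j$ are independent for distinct nonadjacent $i,j$. For $i\sim j$, the measure $E[w_i(h)w_j(h)1\{(v_{i2},v_i^*,v_{j2},v_j^*)\in\cdot\}]$ has a density bounded by $C$.

**Assumption 2.** $P\{\inf_{|u|=1}I(u)\ge cm\}\to1$.

Assumption 1 accommodates dyadic covariates built from agent characteristics. Assumption 2 is the rank condition, and can be checked through Proposition 2.3.

For example, let $s_{it}$ be the lagged *share* of common friends, and let all $p_i$ be at least some $\underline p>0$. Suppose that all initial shares are below $\underline p^2/2$, and that the regular linked and regular unlinked dyads each number at least a fixed fraction of $n$. By Hoeffding's inequality, every share rises by at least $\underline p^2/4$ with probability tending to one. So Assumption 2 holds for small $c$ in this dense network.

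Two numbers summarize the dependence. Let $\sigma_j^2=p_j(1-p_j)$, and let $[R]$ denote $R$ with each coordinate clipped to $[-B-1,B+1]$. Let $\nabla_j$ be the change in a function of $Y_1$ when $y_{j1}$ goes from 0 to 1. Define

$$\kappa=\frac1m\sum_i\nu_i\sum_{j\ne i}\sigma_j^2\,E\big|\nabla_j[R_i]\big|^2,\qquad \rho=\frac1{m^2}\sum_{i\sim j}\nu_i\nu_j,$$

and

$$a_n=m^{-1/(4+\ell)}+(\kappa/m)^{1/4}+\rho^{1/2}.$$

**Theorem 4.1.** *Suppose Assumptions A, SA, 1 and 2 hold and $a_n\to0$. Let $L$, possibly data-dependent, satisfy $a_n=O_P(2^{-L})$. Then*

$$\hat\theta-\theta=O_P(2^{-L}).$$

*In particular, $2^{-L}\asymp a_n$ gives $\hat\theta-\theta=O_P(a_n)$. The bound is uniform over sequences that satisfy the assumptions uniformly.*

The network statistics enter the rate only through $\kappa$. The next result bounds $\kappa$ without restricting degrees or the size of $\theta$.

**Proposition 4.1.**

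*(i) If every coordinate of every $R_i$ is a polynomial in $Y_{-i,1}$ of bounded degree and bounded variance, then $\kappa=O(1)$.*

*(ii) If every coordinate is either as in (i) or monotone in each of its arguments, then $\kappa=O(1+\sqrt m)$.*

Part (i) covers peer averages and the share of common friends in any network. It covers the number of common friends whenever its mean is bounded, and other subgraph counts of bounded variance. Part (ii) covers global statistics such as connectedness or the size of a component. For these the second term of $a_n$ is $O(m^{-1/8})$.

**Corollary 4.1 (Link formation).** *For the dyad $\{a,a'\}$ let $v_{\{a,a'\}t}=-|x_{at}-x_{a't}|$. Suppose the pairs $(x_{a2},x_{a3})$ are independent across agents and exchangeable, with uniformly bounded densities. Suppose also that Assumptions A and 2 and the condition of Proposition 4.1(i) hold, that $m\to\infty$, and that $\max_a\sum_{a'}\nu_{\{a,a'\}}=O(\sqrt m)$. Then $2^{-L}\asymp m^{-1/4}$ gives*

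$$\hat\theta-\theta=O_P(m^{-1/4}).$$

The last condition holds whenever no agent is more than a constant times as active as the average agent. The rate is $N^{-1/4}$ when $m\asymp N$ and $N^{-1/2}$ when $m\asymp N^2$. It does not depend on the number of regressors.

For the lower bound, consider link formation among $N=3J$ agents, with $J$ even. Let $z_{it}$ consist of the lagged link and the lagged number of common friends, and write $\theta=(\gamma,\delta)'$. Let $\mathcal P_J$ be the set of structures that satisfy Assumptions A and SE with $v_i^*=v_{i3}$, and that have independent $W_i$, $\kappa=0$, $J/4\le m\le J$ and $\inf_uI(u)\ge cm$ almost surely. On $\mathcal P_J$, Theorem 4.1 gives the rate $J^{-1/4}$ uniformly.

**Theorem 4.2.** *Let $c$ be small enough and $C$ large enough.*

*(i) There is $c'>0$ such that, for all large $J$, every estimator $\tilde\delta$ based on $Y_0,Y_1,Y_2$ and the covariates through date 3 satisfies*

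$$\sup_{P\in\mathcal P_J}P\big(|\tilde\delta-\delta|\ge c'J^{-1/4}\big)\ge\tfrac14 .$$

*(ii) If the covariates are observed only through date 2, then $\delta$ is not identified. There is $\delta_1>0$, independent of $J$, such that a mixture of structures in $\mathcal P_J$ with $\delta=0$ and a mixture with $\delta=\delta_1$ generate the same distribution of the data.*

## 5 Inference

Proposition 2.1 also gives confidence sets that are valid at every sample size, in the spirit of the sign tests of Rosen and Ura (2025).

Call a set $\mathcal S$ of units *separated* if the $W_i$, $i\in\mathcal S$, are mutually independent and no $z_{i2}$ with $i\in\mathcal S$ depends on the outcome of another member of $\mathcal S$. Under the covariates of Corollary 4.1 and with common friends as the network statistic, any set of disjoint dyads is separated. All dyads can be partitioned into at most $N$ such sets.

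Let $\lambda_i(b)\in[0,1]$ be any prespecified function of $(b,v_{i1},V_i^0,V_i^1,R_i)$. Put

$$\varsigma_i(b)=1\big[\min_d\Delta_i^d(b)\ge0\big]-1\big[\max_d\Delta_i^d(b)\le0\big],$$

$$\mathcal E_{\mathcal S}(b)=\prod_{i\in\mathcal S}\big\{1-\lambda_i(b)\,\varsigma_i(b)\,(y_{i2}-y_{i1})\big\}.$$

**Proposition 5.1.** *Under Assumptions A and SE, let $\bar{\mathcal E}(b)$ be any prespecified average of such products over separated sets and choices of $\lambda_i$. For $\beta\in(0,1)$, the set $\{b:\bar{\mathcal E}(b)<1/\beta\}$ contains $\theta$ with probability at least $1-\beta$.*

*Proof.* As in Proposition 2.1, the pairs $(V_i^0,V_i^1)$, $i\in\mathcal S$, are jointly independent of all the shocks. Condition on them and on the date-1 outcomes outside $\mathcal S$. At $b=\theta$ the factors are then independent and nonnegative, with means $1-\lambda_i\varsigma_iD_i\le1$. Hence $E\mathcal E_{\mathcal S}(\theta)\le1$. Averaging preserves this bound (see Vovk and Wang, 2021), and Markov's inequality completes the proof. ∎

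We do not claim that these sets shrink at the rate of Theorem 4.1.

## 6 Conclusions

State dependence and network effects can be separated from unrestricted heterogeneity using three waves of one network, with no parametric assumption on the shocks. A later draw of one covariate does the work otherwise done by logistic shocks and stable neighborhoods. Some such information is indispensable, and in the exchangeable case the resulting rate is optimal.

We have not derived a limit distribution. We have also not shown that the rates for Markov covariates or for general monotone statistics are optimal. Shocks that are correlated across units given $\mathcal F$ lie outside the analysis.

# Appendices

## A Technical Lemmas and Main Proofs for Identification

Fix $b\in\Theta$ and $h\in(0,1]$. For $R=(r^0,r^1)$, let $\mathcal Q(R)$ be the square of points $(a_0,a_1)$ with $|a_d-v_{i1}+b'r^d|\le h$ for $d=0,1$. Define

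$$A_{i0}(R)=\frac1{4h^2}\int_{\mathcal Q(R)}q_{ih}(a_0,a_1)\,G_{i0}(a_0-v_{i1}+\theta'r^0)\,da,$$

$$A_{i1}(R)=\frac1{4h^2}\int_{\mathcal Q(R)}q_{ih}(a_1,a_0)\,\{p_i-G_{i1}(a_1-v_{i1}+\theta'r^1)\}\,da .$$

The pair $(v_{i2},v_i^*)$ equals $(V_i^0,V_i^1)$ when $y_{i1}=0$, and $(V_i^1,V_i^0)$ when $y_{i1}=1$. So (2.1) and Assumption A(a) give

$$E\big[\psi_i1\{y_{i1}=d\}\mid Y_{-i,1}\big]=(-1)^dA_{id}(R_i). \tag{A.1}$$

Put $\mu_i=A_{i0}-A_{i1}$ and

$$\bar M(b,h)=\sum_i\mu_i(R_i)\,\tau(R_i)\,\varphi(R_i).$$

Then $M$ and $\bar M$ have the same mean.

Recall $\nu_i$ and $m$ from Section 4. We have $G_{i0}(0)=p_i-G_{i1}(0)\le\min(p_i,1-p_i)$, and both $G_{id}$ are $\nu_i$-Lipschitz on $[-\bar B,\bar B]$. Therefore

$$G_{i0}(s)\lesssim\nu_i\quad\text{and}\quad p_i-G_{i1}(s)\lesssim\nu_i\qquad\text{for }|s|\le\bar B. \tag{A.2}$$

**Lemma A.1.** *Let $|R|_\infty\le B+1$ and $t_d=(\theta-b)'r^d$. Then*

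$$\mu_i(R)=\bar q_i(R)\,D_i(t_0,t_1)+O(\nu_ih),$$

*where $0\le\bar q_i\le C$, and $\bar q_i\ge c$ if unit $i$ is regular.*

*Proof.* On $\mathcal Q(R)$ the argument of $G_{id}$ is within $h$ of $t_d$, and $|t_d|\le\bar B-1$. Replace $q_{ih}(a_1,a_0)$ by $q_{ih}(a_0,a_1)$ in $A_{i1}$. By Assumption SA and (A.2), this costs $O(\nu_ih)$. Next replace the argument of each $G_{id}$ by $t_d$, which also costs $O(\nu_ih)$.

By (2.2), what remains is $D_i(t_0,t_1)$ times the average $\bar q_i(R)$ of $q_{ih}$ over $\mathcal Q(R)$. This square lies in $[v_{i1}-\bar B,v_{i1}+\bar B]^2$, which gives the lower bound for regular units. ∎

We use one published result on the Gaussian kernel (Steinwart, 2001): on any compact subset of a Euclidean space, the functions $\langle g,\varphi(\cdot)\rangle$, $g\in\mathcal H$, are dense in the continuous functions under the supremum norm.

**Lemma A.2.** *There is a constant $C_0$ with the following property. For each $\eta\in(0,c/4)$ there are $K_\eta<\infty$ and nonrandom elements $g_u\in\mathcal H$ with $\|g_u\|\le K_\eta$ such that, for every $Y_1$, every $h\in(0,1]$ and every $b=\theta-tu\in\Theta$ with $t\ge0$ and $|u|=1$,*

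$$\|\bar M(b,h)\|\le C_0m(t+h), \tag{A.3}$$

$$\langle g_u,\bar M(b,h)\rangle\ge t\{c^3I(u)-C_0\eta m\}-C_0K_\eta mh. \tag{A.4}$$

*Proof.* Only units with $|R_i|_\infty\le B+1$ contribute. For them $t_d=t\,u'r_i^d$, so $|D_i(t_0,t_1)|\lesssim\nu_it$. Lemma A.1 then gives (A.3).

Let $\mathcal C=\{x\in\mathbb R^2:x_0\ge0,\ x_1\ge0,\ x_0+x_1\ge c\}$, and define

$$\chi(x)=\big(1-\operatorname{dist}(x,\mathcal C)/\eta\big)_+-\big(1-\operatorname{dist}(x,-\mathcal C)/\eta\big)_+ .$$

The two terms have disjoint supports, so $|\chi|\le1$ and $\chi=\pm1$ on $\pm\mathcal C$. Where $\chi>0$, both coordinates of $x$ are at least $-\eta$. Where $\chi<0$, both are at most $\eta$.

Put $\omega_u(R)=\chi(u'r^0,u'r^1)$. By (2.2), every contributing unit satisfies

$$\omega_u(R_i)\,D_i(t_0,t_1)\ge-2\eta t\nu_i .$$

A unit counted in $I(u)$ has $\tau(R_i)=1$, $\bar q_i\ge c$ and $\omega_u(R_i)D_i(t_0,t_1)\ge c^2t$. Hence

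$$\sum_i\tau(R_i)\,\bar q_i\,D_i\,\omega_u(R_i)\ge t\{c^3I(u)-2C\eta m\}.$$

The family $\{\omega_u:|u|=1\}$ is compact in the supremum norm on the cube $|R|_\infty\le B+1$. By density, finitely many $g\in\mathcal H$ suffice to approximate each member within $\eta$. Let $g_u$ be such an approximant for $\omega_u$, and let $K_\eta$ be the largest of their norms.

Replacing $\omega_u$ by $\langle g_u,\varphi\rangle$ changes the last sum by $O(\eta tm)$. The remainders in Lemma A.1 contribute $O(K_\eta mh)$. This proves (A.4). ∎

**Proof of Theorem 2.1.** Take unconditional expectations and note that $m\le(C+1)n$. By (A.3), $EM(\theta,h)\to0$. This step does not use the rank condition.

Now let $b=\theta-tu$ with $t>0$. Since $EI(u)>0$, we can choose $\eta$ with $C_0\eta(C+1)n<c^3EI(u)$. Then (A.4) gives $\liminf_{h\to0}\langle g_u,EM(b,h)\rangle>0$.

Finally, $M$ is a function of the data. A structure with parameter $b\ne\theta$ that satisfied Assumptions A and SA and generated the same distribution would have $EM(b,h)\to0$, a contradiction. ∎

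**Proof of Proposition 2.3.** Write $u=(u_1,u_2')'$ and $x_i=u_2's_{i21}$. The pair $(u'r_i^0,u'r_i^1)$ equals $(x_i,\ x_i+u_1)$ if $y_{i0}=0$, and $(x_i-u_1,\ x_i)$ if $y_{i0}=1$.

Apply the hypothesis to $u_2/|u_2|$, or to any unit vector if $u_2=0$. In the two resulting groups, $x_i$ has a common sign and $|x_i|\ge c|u_2|$. Take the group with $y_{i0}=0$ if $u_1x_i\ge0$, and the other group otherwise. In the chosen group the two entries have the same weak sign, and their absolute values sum to $2|x_i|+|u_1|\ge c$. ∎

## B Technical Lemmas and Main Proofs for Asymptotics

The next lemma handles the dependence across units. It uses the fact that each instrument is free of the unit's own date-1 outcome. Chatterjee (2007) exploits a related cancellation for pseudolikelihood scores.

**Lemma B.1.** *Under Assumptions A, SA and 1, for every $b\in\Theta$ and $h\in(0,1]$,*

$$E\|M(b,h)-\bar M(b,h)\|^2\lesssim \frac{m}{h^{2+\ell}}+\frac{m\kappa}{h^2}+m^2\rho .$$

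*Proof.* Write $\Phi=\tau\varphi$ and $M-\bar M=U_1+U_2$, where

$$U_1=\sum_i\{\psi_i-E[\psi_i\mid Y_1]\}\Phi(R_i),\qquad U_2=\sum_i\{E[\psi_i\mid Y_1]-\mu_i(R_i)\}\Phi(R_i).$$

*Step 1: the term $U_1$.* Define the event

$$E_i=\{y_{i1}=0,\ e_{i2}<\bar B\}\cup\{y_{i1}=1,\ e_{i2}\ge-\bar B\}.$$

It depends only on the shocks of unit $i$, and $P(E_i)\lesssim\nu_i$ by (A.2). If $\psi_i\tau(R_i)\ne0$, then $|\Delta_i^d(\theta)|\le\bar B$ for both $d$ and the unit switches, so $E_i$ occurs.

Given all the shocks, the indicator in $\psi_i$ confines $(v_{i2},v_i^*)$ to a fixed square of area $4h^2$. The density bounds in Assumptions SA and 1 therefore give

$$E\big[|\psi_i|\tau(R_i)\mid\text{shocks}\big]\le C1_{E_i},$$

$$E\big[|\psi_i\psi_j|\tau(R_i)\tau(R_j)\mid\text{shocks}\big]\le C1_{E_i}1_{E_j}\qquad(i\sim j).$$

Since $|\psi_i|\le h^{-2-\ell}$, the diagonal terms of $E\|U_1\|^2$ sum to $O(mh^{-2-\ell})$.

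Given $Y_1$, the $e_{i2}$ are independent of one another and of the covariates. Cross terms therefore vanish unless $i\sim j$. If $i\sim j$, the cross term is at most a constant times

$$E\big[P(E_i\mid y_{i1})\,P(E_j\mid y_{j1})\big]=P(E_i)P(E_j)\lesssim\nu_i\nu_j .$$

Thus $E\|U_1\|^2\lesssim mh^{-2-\ell}+m^2\rho$.

*Step 2: a representation of $U_2$.* Units with $p_i\in\{0,1\}$ contribute nothing to $U_2$. For the others, (A.1) gives

$$U_2=-\sum_i(y_{i1}-p_i)\,\Gamma_i(R_i),\qquad \Gamma_i=\Big(\frac{A_{i0}}{1-p_i}+\frac{A_{i1}}{p_i}\Big)\Phi .$$

The functions $G_{i0}/(1-p_i)$ and $G_{i1}/p_i$ are distribution functions, so $\|\Gamma_i\|\le2C$.

We claim that $\Gamma_i$ is Lipschitz with constant $O(1/h)$. Move $R$ by a distance $x$. The symmetric difference between the old and new squares $\mathcal Q(R)$ has area $O(hx)$. The argument of the distribution function shifts by $O(x)$, and every distribution function $F$ satisfies $\int|F(a+s)-F(a)|\,da=|s|$. So the integral defining each ratio $A_{i0}/(1-p_i)$ and $A_{i1}/p_i$ changes by $O(hx)$, and the ratio itself by $O(x/h)$. Since $\Phi$ is bounded and Lipschitz, the claim follows.

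Moreover, $\Gamma_i$ vanishes when $|R|_\infty\ge B+1$, so $\Gamma_i(R)=\Gamma_i([R])$. Consequently

$$\|\nabla_j\Gamma_i(R_i)\|\lesssim h^{-1}\big|\nabla_j[R_i]\big| .$$

*Step 3: the variance of $U_2$.* Abbreviate $\Gamma_i(R_i)$ to $\Gamma_i$. It does not depend on $y_{i1}$, and the entries of $Y_1$ are independent. For $i\ne j$, fix the entries other than $i$ and $j$. Then $\Gamma_i$ is affine in $y_{j1}$ and $\Gamma_j$ is affine in $y_{i1}$, so

$$E\big[(y_{i1}-p_i)(y_{j1}-p_j)\langle\Gamma_i,\Gamma_j\rangle\big]=\sigma_i^2\sigma_j^2\,E\langle\nabla_j\Gamma_i,\nabla_i\Gamma_j\rangle .$$

Using $2\langle x,x'\rangle\le\|x\|^2+\|x'\|^2$ and $\sigma_i^2\le\nu_i$, we obtain

$$E\|U_2\|^2\le\sum_i\sigma_i^2\Big(E\|\Gamma_i\|^2+\sum_{j\ne i}\sigma_j^2E\|\nabla_j\Gamma_i\|^2\Big)\lesssim m+\frac{m\kappa}{h^2}.\qquad∎$$

**Proof of Theorem 4.1.** Put $Z_l(b)=\|M(b,h_l)-\bar M(b,h_l)\|/(mh_l)$. By Lemma B.1, for any $K\ge1$ there is a constant $C_K$ such that

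$$EZ_l(b)^2\le C_K(a_n/h_l)^2\qquad\text{whenever }h_l\ge a_n/K. \tag{B.1}$$

In Lemma A.2 choose $\eta$ with $C_0\eta\le c^4/2$. On the event in Assumption 2, (A.4) gives constants $c_2,C_2>0$ such that

$$\|\bar M(b,h)\|\ge m\{c_2|b-\theta|-C_2h\}\qquad\text{for all }b\text{ and }h. \tag{B.2}$$

Fix $\zeta>0$.

*The criterion at $\theta$.* Choose $K$ so that $P(h_L<a_n/K)\le\zeta$ for large $n$. The bounds in (B.1) form a geometric series, so the sum of $EZ_l(\theta^{(l)})^2$ over levels with $h_l\ge a_n/K$ is bounded. Also $|\theta^{(l)}-\theta|\le\sqrt k\,h_l$. By (A.3) and Markov's inequality, there is $K_1$ such that, with probability at least $1-2\zeta$,

$$h_L\ge a_n/K\quad\text{and}\quad Q(\theta)\le K_1m .$$

*The criterion away from $\theta$.* Choose $\Lambda$ larger than the diameter of $\Theta$ and such that $c_2(\Lambda-\sqrt k)-C_2-1>K_1$. Let $\mathcal G_l$ be the set of level-$l$ grid points within $(2\Lambda+\sqrt k)h_l$ of $\theta$. Its size is at most a constant $n_\Lambda$ that does not depend on $l$. By (B.1), for $K_2\ge1$,

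$$P\big(Z_l(b)>1\text{ for some }l\text{ with }h_l\ge K_2a_n\text{ and some }b\in\mathcal G_l\big)\lesssim n_\Lambda K_2^{-2}.$$

Choose $K_2$ to make this probability at most $\zeta$. Work off this event and on the event in Assumption 2.

Let $|b-\theta|\ge2\Lambda\max(h_L,K_2a_n)$. Pick $l\ge0$ with $\Lambda h_l\le|b-\theta|<2\Lambda h_l$. Then $l\le L$, $h_l\ge K_2a_n$, $b^{(l)}\in\mathcal G_l$, and $|b^{(l)}-\theta|\ge(\Lambda-\sqrt k)h_l$. By (B.2),

$$Q(b)\ge m\{c_2(\Lambda-\sqrt k)-C_2-1\}>K_1m .$$

No such $b$ can minimize $Q$. With probability at least $1-3\zeta-o(1)$ we therefore have $|\hat\theta-\theta|\le2\Lambda KK_2h_L$. The constants depend only on $\zeta$, on those in the assumptions and on the bound for $a_n/h_L$, which gives uniformity. ∎

**Proof of Proposition 4.1.** The argument is standard in the analysis of Boolean functions (O'Donnell, 2014). Units with $\sigma_j=0$ are constants and can be ignored. Expand a real function $g$ of $Y_1$ in the orthonormal basis $\prod_{j\in S}(y_{j1}-p_j)/\sigma_j$, with coefficients $\hat g_S$. Then

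$$\sum_j\sigma_j^2E(\nabla_jg)^2=\sum_S|S|\,\hat g_S^2,\qquad \sigma_jE\nabla_jg=\hat g_{\{j\}} .$$

For a polynomial, the first sum is at most the degree times the variance. Clipping can only decrease $|\nabla_jg|$. This proves (i).

For (ii), let $g$ be a clipped monotone coordinate. Then $\nabla_jg$ has constant sign and $|\nabla_jg|\le2(B+1)$. By the Cauchy–Schwarz inequality and $\sum_j\sigma_j^2\le m$,

$$\sum_j\sigma_j^2E(\nabla_jg)^2\le2(B+1)\sum_j\sigma_j|\hat g_{\{j\}}|\le2(B+1)^2\sqrt m .\qquad∎$$

**Proof of Corollary 4.1.** Exchanging dates 2 and 3 for all agents preserves the law of the covariates. Let $i\sim j$ when two dyads share an agent. Given that agent's characteristics, the two covariate pairs are independent with bounded densities. So Assumptions SE and 1 hold. Finally,

$$m^2\rho\le\sum_a\Big(\sum_{a'}\nu_{\{a,a'\}}\Big)^2\le2m\max_a\sum_{a'}\nu_{\{a,a'\}}=O(m^{3/2}).$$

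Hence $a_n\asymp m^{-1/4}$, and Theorem 4.1 applies. ∎

## C Proof of Theorem 4.2

*The network.* Split the agents into $J$ triples, and call one dyad in each triple *focal*. Half of the focal dyads are linked at date 0, and no other dyad is. Set $v_{i1}=0$ for all dyads.

Give the nonfocal dyads independent uniform shocks and covariates. Choose their fixed effects so large in absolute value that, at dates 1 and 2, those inside a triple link with certainty and all others never link. They then have $\nu_i=0$ and carry no information. Each focal dyad has $r_i^d=(d-y_{i0},\,1)'$, and $\kappa=0$.

We compare $\theta=(1,0)'$ with $\theta=(1,\delta)'$ for small $\delta>0$. For focal dyads set $\alpha_i=-y_{i0}$, so that $e_{it}=\epsilon_{it}$.

*Latent types.* Let $S=\bar B+2$ and $\lambda_0=1/(8S)$. Each focal dyad has one of twelve types $(p,\lambda,\xi)$, where

$$p\in\{\tfrac14,\tfrac12,\tfrac34\},\qquad \lambda\in\{\tfrac34\lambda_0,\tfrac54\lambda_0\},\qquad \xi\in\{\pm\lambda_0/(8S)\}.$$

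Given the type, the shocks are i.i.d. and independent of the covariates. Their distribution function is

$$F(s)=p+\lambda s+\xi s^2\qquad\text{on }[-S,S],$$

extended to the real line with a bounded density. On $[-S,S]$ we have $5/64\le F\le59/64$ and $\lambda_0/2\le F'\le3\lambda_0/2$.

Independently across focal dyads, draw $(v,v^*)=(v_{i2},v_{i3})$ uniformly on $[-\bar B,\bar B]^2$. Then draw the type with probabilities $\omega(\cdot\mid v,v^*)\in[1/24,1/8]$ that are symmetric in $(v,v^*)$. These probabilities may depend on $y_{i0}$.

Given the type, $(v,v^*)$ is exchangeable with a density bounded above and below. Every focal dyad is thus regular and has $\nu_i\in[1/4,1]$. By Proposition 2.3, every configuration of types gives a member of $\mathcal P_J$.

*Observed probabilities.* Let $H_0(s)=E_\omega[(1-p)F(s)]$ and $H_1(s)=E_\omega[pF(s)]$. Given the covariates, the law of $(y_{i1},y_{i2})$ is determined by

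$$P(y_{i1}=1)=E_\omega p,\qquad P(y_{i1}=d,\ y_{i2}=1)=H_d(v-y_{i0}+d+\delta).$$

Under $\delta=0$ take $\omega$ uniform. Both $H_d$ are then linear on $[-S,S]$, with slope $\lambda_0/2$.

The functions $1,\ p,\ p^2,\ \lambda,\ p\lambda,\ \xi,\ p\xi$ are linearly independent on the twelve types. Let $P_0,P_1$ be any polynomials of degree at most two with $P_0(0)+P_1(0)=0$. By linear independence, some perturbation of the uniform $\omega$, linear in their coefficients, preserves the total mass and $E_\omega p$ and adds $P_d$ to $H_d$. If the coefficients are at most a small constant $c_0$ in absolute value, the perturbed probabilities stay in $[1/24,1/8]$.

Put $x=\delta\lambda_0/2$, $s_1=v-y_{i0}+\delta$ and $s_2=v^*-y_{i0}+\delta$. The alternative reproduces the null probabilities at $(v,v^*)$ if

$$P_0(s_1)=P_1(s_1+1)=-x. \tag{C.1}$$

*Part (i).* Fix a large constant $K$ and define the perturbation by cases.

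1. If $|s_1s_2|\ge Kx$, take $P_0(s)=-x+2x(1-s/s_1)(1-s/s_2)$ and $P_1=-x$.
2. Otherwise, if $|(s_1+1)(s_2+1)|\ge Kx$, take $P_0=-x$ and $P_1(s)=-x+2x\big(1-\frac{s}{s_1+1}\big)\big(1-\frac{s}{s_2+1}\big)$.
3. Otherwise take $P_0=P_1=0$.

The choice is symmetric in $(v,v^*)$ and satisfies $P_0(0)+P_1(0)=0$. The coefficients are at most $\max(x,4S/K)$ in absolute value, which is below $c_0$ for large $K$ and small $\delta$. In cases 1 and 2, (C.1) holds.

Consider case 3, with $2Kx\le1/2$.

- If $|s_1|\ge1/2$, then $|s_2|<2Kx$. Hence $|s_2+1|\ge1/2$ and $|s_1+1|<2Kx$.
- If $|s_1|<1/2$, then $|s_1+1|>1/2$, so $|s_2+1|<2Kx$. Hence $|s_2|\ge1/2$ and $|s_1|<2Kx$.

Case 3 is therefore confined to two squares of side $4Kx$, and has probability $O(\delta^2)$. On those squares the four outcome probabilities differ between the two hypotheses by $x$, and are bounded away from zero. The Kullback–Leibler divergence is thus $O(\delta^4)$ per focal dyad and $O(J\delta^4)$ in total.

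Take $\delta=2c'J^{-1/4}$, with $c'$ so small that the total divergence is at most $1/2$. By Pinsker's inequality the total variation distance is at most $1/2$. So any estimator errs by at least $\delta/2$, with probability at least $1/4$, under one of the two mixtures. A mixture probability cannot exceed the supremum over its components, which proves (i).

*Part (ii).* Now draw $v$ uniformly on $[-\bar B,\bar B]$ and let the type probabilities depend on $v$ and $y_{i0}$ only. Under $\delta=0$ keep them uniform. Under the alternative, perturb them as follows.

- If $|s_1|\ge1/2$, take $P_0(s)=-x+2x(1-s/s_1)$ and $P_1=-x$.
- If $|s_1|<1/2$, take $P_0=-x$ and $P_1(s)=-x+2x\{1-s/(s_1+1)\}$.

The coefficients are at most $4x$ in absolute value, which is below $c_0$ for a small fixed $\delta=\delta_1$. Condition (C.1) now holds everywhere, so the two distributions of the data coincide.

Complete each structure with an unobserved $v_{i3}$ that, given the type, is an independent copy of $v_{i2}$. Every configuration of types then belongs to $\mathcal P_J$. ∎
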